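# Covers of arbitrary groups by cosets of distinct indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Selfridge asked whether the integers can be covered by finitely many residue classes with distinct odd moduli greater than one. Hough and Nielsen proved that every cover of $\mathbb Z$ with distinct moduli greater than one has a modulus divisible by 2 or 3. We prove the same for every group: if $G$ is covered by left cosets $a_1G_1,\ldots,a_kG_k$ with $1<[G:G_1]<\cdots<[G:G_k]<\infty$, then some index is divisible by 2 or 3. If each index may occur up to $M$ times, then some index has a prime divisor of size $O(M^2)$, uniformly in $G$. The proofs use the classification of finite simple groups, but no computer search.

## 1. Introduction

Write $a(n)$ for the residue class $a+n\mathbb Z$. A finite system $\{a_s(n_s)\}_{s=1}^k$ whose union is $\mathbb Z$ is called a *cover* of $\mathbb Z$. Covers were introduced by Erdős [E], and two questions about covers with $1<n_1<\cdots<n_k$ have guided the subject: can $n_1$ be arbitrarily large, and can all the moduli be odd? Hough [H] answered the first in the negative. The second, the Erdős–Selfridge problem, is open. The first theorem forcing a specific small prime divisor was the following.

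**Theorem 1.1** (Hough and Nielsen [HN]). *If $\{a_s(n_s)\}_{s=1}^k$ covers $\mathbb Z$ and $1<n_1<\cdots<n_k$, then some $n_s$ is divisible by 2 or 3.*

Balister, Bollobás, Morris, Sahasrabudhe and Tiba [B1] reproved and strengthened this by their *distortion method*, and in [B2] they excluded odd squarefree moduli. See [DLLY] for further restrictions on odd covers.

Now let $G$ be any group. A finite system $\{a_sG_s\}_{s=1}^k$ of left cosets is a *cover* of $G$ if its union is $G$. The indices $[G:G_s]$ take the place of the moduli. Sun [S09], who connected covers of $\mathbb Z$ with zero-sum problems, points to this wider setting, and in [S04] he studied repeated indices in uniform covers by cosets of subnormal subgroups. Duan, Ge, Wang, Wang and Xue [DGWWX] have carried sieve results on covers over to nilpotent groups and lattices. For *partitions* into cosets, the Herzog–Schönheim conjecture predicts a repeated index. It was proved for simple groups by Garonzi and Margolis [GM] and for solvable groups by Menon [Me].

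The purpose of this paper is to prove Theorem 1.1 for all groups, with no hypothesis on the subgroups and no disjointness. We do not settle the Erdős–Selfridge problem, and for $G=\mathbb Z$ we only recover Theorem 1.1.

The proofs for $\mathbb Z$ treat one prime at a time by the Chinese remainder theorem. A general group has no such decomposition. Moreover, a simple group such as $A_{25}$ or $A_{35}$ behaves like an additional prime, and adding the contributions of all these groups destroys the numerical estimate. The key point is to estimate the contribution of each *index* instead. An index can be used only once, and we show that using it at such a simple group gains almost nothing over using it at its largest prime divisor.

Section 2 states the results. Section 3 contains the group theory, Section 4 a general inequality for covers, and Section 5 the proofs of the theorems.

## 2. The Main Theorem and its Consequences

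**Theorem 2.1** (Main Theorem). *Let $\{a_sG_s\}_{s=1}^k$ be a cover of a group $G$ by left cosets, with*
$$1<[G:G_1]<\cdots<[G:G_k]<\infty .$$
*Then some $[G:G_s]$ is divisible by 2 or 3.*

*Remark* 2.1. The prime 2 cannot be omitted. The classes $1(2),2(4),4(8),8(16)$ leave only $0(16)$ uncovered, and this is covered by five suitable classes with moduli $5,10,20,40,80$. Omitting the prime 3 would solve the Erdős–Selfridge problem.

**Corollary 2.1.** *Let $G$ act transitively on finite sets $\Omega_1,\ldots,\Omega_k$ whose sizes are distinct, greater than one and prime to 6. Given $x_s,y_s\in\Omega_s$ for $s=1,\ldots,k$, there is a $g\in G$ with $gx_s\ne y_s$ for every $s$.*

*Proof.* The set $\{g: gx_s=y_s\}$ is a left coset of a subgroup of index $|\Omega_s|$. ∎

**Corollary 2.2.** *In any cover of a finite group of order prime to 6 by cosets of proper subgroups, two cosets have the same size.*

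*Proof.* All the indices are prime to 6. ∎

The method also allows repeated indices.

**Theorem 2.2.** *There is an absolute constant $C$ with the following property. If a group is covered by finitely many left cosets of proper subgroups of finite index, and no index occurs more than $M$ times, then some index has a prime divisor at most $CM^2$.*

Passing to the quotient by the intersection of all conjugates of the $G_s$ preserves the cover and its indices. **From now on $G$ is finite.**

## 3. Subgroups of Index Prime to 6

For a finite simple group $S$, let $p(S)$ be the largest prime dividing $|S|$. Let $T(S)$ be the set of indices of maximal subgroups of $S$ that are prime to 6. Call $S$ *tame* if $p(S)$ divides every member of $T(S)$, and *wild* otherwise. A wild group is nonabelian and has $p(S)\ge7$. Every $t\in T(S)$ satisfies $t\ge p(S)$, because $S$ acts faithfully on $t$ points.

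Reciprocal sums of indices in simple groups were estimated in [GM]. We need a bound of a different form.

**Lemma 3.1.** *If $S$ is wild, then*
$$\sum_{t\in T(S)}\frac1t\le\frac1{p(S)},\tag{3.1}$$
*and every member of $T(S)$ is composite.*

The proof uses the following known facts about a simple group $S$ of Lie type over a field with $q=r^e$ elements, where $r$ is prime.

(a) A maximal subgroup of index prime to $r$ is parabolic (Tits' lemma).

(b) (Liebeck–Saxl [LS], Kantor [K]; see also [Ma].) Let $q$ be odd, and let $H$ be a maximal subgroup of $S$ of odd index. Then $H$ is a subfield subgroup for a field extension of odd prime degree, or one of the following holds.

- $S$ is classical, and $H$ stabilizes a nondegenerate subspace or an orthogonal decomposition into isometric subspaces. In the linear case, read "a subspace" and "a decomposition into subspaces of equal dimension".
- $S=PSL_2(q)$, and $H$ is dihedral, $A_4$, $S_4$, $A_5$ or $PGL_2(\sqrt q)$.
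- $(S,H)$ is $(PSU_3(5),M_{10})$, $(PSp_4(q),2^4.A_5)$, $(\Omega_7(q),\Omega_7(2))$ or $(P\Omega_8^+(q),\Omega_8^+(2))$.
- $S$ is exceptional, and $H$ belongs to an explicit list with at most ten isomorphism types for each $S$.

We also use the standard order formulas [KL] and minimal permutation degrees [GMPS, Table 4].

*Proof of Lemma 3.1.* Put $p=p(S)$. A prime member of $T(S)$ must be $p$. As $S$ is wild, $T(S)$ would then have another member, contradicting (3.1). So it suffices to prove (3.1), which is clear if $|T(S)|=1$.

*Sporadic groups.* The five Mathieu groups are tame. For each other sporadic group, and for the Tits group, the least odd index of a maximal subgroup exceeds $p$ times the number of isomorphism types of maximal subgroups. See [A] and [GM, Table 1].

*Alternating groups.* A subgroup of $A_n$ of index prime to 3 contains a 3-cycle, so it is not a proper primitive subgroup. If its index is also prime to $p$, it contains a $p$-cycle. Since $p>n/2$, a maximal such subgroup is intransitive, of index $\binom ni$ with $1\le i\le n-p$. For $n\le24$ these numbers are all divisible by 2 or 3. Hence $n$ is composite and $n\ge25$.

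The intransitive and imprimitive maximal subgroups have at most $n$ different indices. Apart from $\binom n1,\ldots,\binom n4$, these are at least $\binom n5$, since an imprimitive one has index at least $\frac12\binom n{\lfloor n/2\rfloor}$. For $n\ge25$,
$$\binom n3^{-1}+\binom n4^{-1}+n\binom n5^{-1}\le\frac1{n^2},\qquad \binom n2^{-1}\le\frac3{n^2}.$$
If $(n,6)>1$, the sum in (3.1) is at most $4/n^2$. If $n\equiv1\pmod 6$, then $3\mid\binom n2$ and $p\le n-2$, and the sum is at most $1/n+1/n^2$. If $n\equiv5\pmod6$, then $p\le n-4$, and the sum is at most $1/n+4/n^2$. Each case gives (3.1).

For groups of Lie type with $r\le3$, only parabolic subgroups contribute to $T(S)$, by (a). In particular, the groups of Lie rank one with $r\le 3$ are settled.

*Exceptional groups of Lie rank at least two.* Every parabolic index is at least $q^3p$, and for $r\ge5$ so is every index of a proper subgroup. The closest case is $G_2(q)$, with index $(q^3+1)(q^2+q+1)$ and $p\le q^2+q+1$. Also $|T(S)|\le8$ if $r\le3$, and $|T(S)|\le10+e$ if $r\ge5$. Thus $|T(S)|\le q^3$, and (3.1) follows.

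*The groups $PSL_2(q)$ with $r\ge5$.* If $e=1$ the group is tame, since $p=q$ and the parabolic index $q+1$ is even. If $e\ge2$, then $p\le(q+1)/2$. There are at most $e+2\le\sqrt q$ odd indices of maximal subgroups, each at least $\sqrt q\,(q+1)/2$.

*Parabolic subgroups of $PSL_n(q)$, $n\ge3$.* Put $t_1=(q^n-1)/(q-1)$. If $p=t_1$, then $p$ divides the order of no parabolic, imprimitive or subfield subgroup, and $S$ is tame. Every prime divisor of $|S|$ divides $q$, $q-1$ or some $(q^i-1)/(q-1)$ with $i\le n$. Hence $p\le t_1/2$. Besides $t_1$ there are at most $(n-2)/2$ indices of maximal parabolic subgroups, each at least $q^{n-3}t_1\ge(n-2)t_1$. So the parabolic subgroups contribute at most $3/(4p)$ to (3.1).

*Other classical groups with $r\le3$.* If $r=3$, then $T(S)$ is empty by (a) and (b). Let $r=2$, and let $m\ge2$ be the Lie rank or, for orthogonal groups, half the dimension. There are at most $m$ indices, and each is at least $mp$, as the following bounds show.

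| $S$ | each index is at least | $p$ is at most |
|---|---|---|
| $PSU_n(q)$, $n\ge4$ | $q^{2n-4}$ | $q^{n-1}$ |
| $Sp_{2m}(q)$ | $q^{m-1}(q^m+1)$ | $q^m+1$ |
| $\Omega^\pm_{2m}(q)$, $m\ge4$ | $q^{m-2}(q^m+1)$ | $q^m+1$ |

*Classical groups of dimension $n\ge3$ with $r\ge5$.* The group $PSU_3(5)$ is tame. For the other groups, the nonparabolic subgroups in (b) satisfy the following bounds.

| type | number $N$ of indices is at most | each index is at least | $p$ is at most |
|---|---|---|---|
| linear | $n+e-1$ | $q^{2n-2}/3$ | $5q^{n-1}/8$ |
| unitary | $n+e-1$ | $q^{2n-2}/3$ | $q^{n-1}$ |
| symplectic, $n\ge4$ | $n+e-1$ | $q^{2n-4}/3$ | $(q^{n/2}+1)/2$ |
| orthogonal, $n\ge7$ | $2n+e$ | $q^{n-1}/3$ | $(q^{\lfloor n/2\rfloor}+1)/2$ |

As $q\ge5^e$, each index is at least $4Np$ in the linear case and at least $Np$ in the other cases. Only linear groups have a parabolic contribution here, and it was bounded above by $3/(4p)$. This proves (3.1). ∎

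Next we construct a substitute for the Chinese remainder theorem. Divide the isomorphism types of composition factors of $G$ into classes. For each prime $p$, the tame factors $S$ with $p(S)=p$ form one *tame class*. Each wild factor forms a *wild class* by itself. List the classes as $\mathcal C_1,\ldots,\mathcal C_J$ so that their primes satisfy $p_1\le\cdots\le p_J$, with a tame class preceding the wild classes of the same prime.

Let $N_j$ be the smallest normal subgroup of $G$ for which all composition factors of $G/N_j$ lie in $\mathcal C_1\cup\cdots\cup\mathcal C_j$. Then
$$G=N_0\ge N_1\ge\cdots\ge N_J=1.$$
Every simple quotient of $N_{j-1}/N_j$ lies in $\mathcal C_j$. Otherwise $N_{j-1}$ would have a proper characteristic subgroup whose quotient has all its composition factors in the earlier classes, contrary to the minimality of $N_{j-1}$.

For $H\le G$ define the *local indices*
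$$\ell_j(H)=[HN_{j-1}:HN_j]=[N_{j-1}:(H\cap N_{j-1})N_j].$$
Their product is $[G:H]$, and $K\le H$ implies $\ell_j(H)\mid\ell_j(K)$.

From here on $q$ denotes a prime, and $o_p(q)$ is its multiplicative order modulo $p$. With $p=p_j$, put
$$T_j=\begin{cases}\{p,p^2,p^3,\ldots\}&\text{if }\mathcal C_j\text{ is tame},\\ T(S)\cup\{p^2\}&\text{if }\mathcal C_j=\{S\}\text{ is wild},\end{cases}\qquad U_p=\{q^{o_p(q)}:5\le q<p\}.$$
Lemma 3.1 gives
$$\sum_{t\in T_j}\frac1t\le\frac1{p_j-1}.\tag{3.2}$$
For $5\le q<p$ we have $p>q+1$, so $o_p(q)\ge3$. Thus the only possible prime in $T_j\cup U_{p_j}$ is $p_j$, and it occurs only when $\mathcal C_j$ is tame.

The next lemma extends a lemma of Menon [Me, Lemma 4.2] on solvable groups. The fixed-point count in Case 1 is his idea.

**Lemma 3.2.** *If $\ell_j(H)>1$ is prime to 6, then it is divisible by a member of $T_j\cup U_{p_j}$.*

*Proof.* Put $p=p_j$. Choose a maximal subgroup of $N_{j-1}/N_j$ containing the image of $H\cap N_{j-1}$. The action on its cosets gives a primitive group $F$ of degree $d\mid\ell_j(H)$, with point stabilizer $Y$. No prime divisor of $|F|$ exceeds $p$. All simple quotients of $F$ lie in $\mathcal C_j$, so $F$ is generated by its $p$-elements.

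Let $V$ be a minimal normal subgroup of $F$, and put $V_0=V\cap Y$. Then $F=VY$ and $d=[V:V_0]$.

*Case 1: $p\nmid|V|$.* Then $Y$ contains a Sylow $p$-subgroup $P$ of $F$, and $P$ acts nontrivially on $V/V_0$. We use the standard facts on coprime action [I, §3E]. The number of fixed points is $[C_V(P):C_{V_0}(P)]<d$. So for some prime $q$, its $q$-part $q^b$ is smaller than the $q$-part $q^a$ of $d$. Note that $5\le q<p$.

Take $P$-invariant Sylow $q$-subgroups $Q_0\le Q$ of $V_0$ and $V$. The centralizers of $P$ in them are Sylow subgroups of $C_{V_0}(P)$ and $C_V(P)$. Hence $P$ fixes exactly $q^b$ of the $q^a$ points of $Q/Q_0$. Therefore $q^{a-b}\equiv1\pmod p$, and $q^{o_p(q)}\mid d$.

*Case 2: $V$ is a $p$-group.* Then $d=|V|$, which suffices if $\mathcal C_j$ is tame. If $\mathcal C_j$ is wild, then $F$ is not solvable. So $|V|\ne p$, and $p^2\mid d$.

*Case 3: $V=S_1\times\cdots\times S_m$, where the $S_i$ are isomorphic nonabelian simple groups of order divisible by $p$.* Since $d$ is odd, $V_0$ meets every $S_i$ nontrivially. If $V_0$ projected onto some $S_i$, it would contain $S_i$. It would then contain $V$, because $Y$ permutes the factors transitively. Hence the projections have a common index $t>1$, and $t^m\mid d$.

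If $\mathcal C_j$ is tame, then $S_1\in\mathcal C_j$ and $p\mid t$. Suppose that $\mathcal C_j=\{S\}$ is wild. If $m>1$, some $p$-element moves a factor, so $m\ge p$. Then $q^p\mid d$ for any prime $q\mid t$, which suffices. If $m=1$, then $F/VC_F(V)$ is solvable by the Schreier property of simple groups, and hence trivial. Thus $V$ is a simple quotient of $F$. So $V\cong S$, and a member of $T(S)$ divides $d$. ∎

## 4. A General Inequality for Covers

Write $[m,n]$ for the least common multiple. Let $\omega(m)$ and $\Omega(m)$ count the prime divisors of $m$ without and with multiplicity. Put
$$u=\frac2{\sqrt3},\qquad\psi(m)=\frac{u^{\omega(m)+\Omega(m)}}m .$$
The function $\psi$ is multiplicative, and for all positive integers $m,d$,
$$\frac{\psi(m)}d\le\psi(md)\le\psi(m).\tag{4.1}$$

Consider cosets $a_sG_s$ whose indices $n_s>1$ are prime to 6. Let $I_j$ be the set of $s$ for which $j$ is the last position with $\ell_j(G_s)>1$. For $s\in I_j$ we have $N_j\le G_s$ and
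$$n_s=h_sl_s,\qquad h_s=[G:G_sN_{j-1}],\qquad l_s=\ell_j(G_s).$$
All prime divisors of $n_s$ lie in $[5,p_j]$.

By Lemma 3.2, choose a divisor $t_s\in T_j\cup U_{p_j}$ of $l_s$, and set $m_s=n_s/t_s$. When $\mathcal C_j$ is tame and $p_j\mid l_s$, we take $t_s$ to be the full power of $p_j$ in $l_s$. Consequently,
$$p_j\nmid m_s\quad\text{whenever }\mathcal C_j\text{ is tame and }s\in I_j.\tag{4.2}$$

**Theorem 4.1.** *Suppose that these cosets cover $G$, and that no power of 5 occurs twice among the $n_s$. Then*
$$W:=\sum_{j:\,p_j\ge7}\ \sum_{s,s'\in I_j}\frac{\psi([m_s,m_{s'}])}{t_st_{s'}}\ge\frac34 .$$

*Proof.* We use the distorted measures of [B1], along the series $(N_j)$. Put
$$B_j=\bigcup_{s\in I_j}a_sG_s,\qquad\alpha_j(x)=\frac{|B_j\cap xN_{j-1}|}{|N_{j-1}|}.$$
The set $B_j$ is a union of $N_j$-cosets. Let $\mu_0$ be the uniform probability measure on $G$. Obtain $\mu_j(x)$ by multiplying $\mu_{j-1}(x)$ by the following factor, where $\alpha=\alpha_j(x)$.

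| | $x\in B_j$ | $x\notin B_j$ |
|---|---|---|
| $\alpha\le1/4$ | $0$ | $1/(1-\alpha)$ |
| $\alpha>1/4$ | $(4\alpha-1)/(3\alpha)$ | $4/3$ |

By induction, $\mu_j$ is constant on each $N_j$-coset and gives each $N_{j-1}$-coset the same mass as $\mu_{j-1}$ does. Every factor is at most $4/3=u^2$. Since $4\alpha-1\le4\alpha^2$,
$$\mu_J(B_j)=\mu_j(B_j)=\frac13\,\mathbb E_{\mu_{j-1}}\max\{4\alpha_j-1,0\}\le\frac43\,\mathbb E_{\mu_{j-1}}\alpha_j^2 .\tag{4.3}$$
If $p_j<5$, then $I_j$ is empty. If $p_j=5$, then the numbers $l_s=n_s$ with $s\in I_j$ are distinct powers of 5, so $\alpha_j<1/4$. In both cases $\mu_J(B_j)=0$.

Define $\phi(1)=1$ and $\phi(l)=u^2/l$ for $l>1$; this function is decreasing. For any subgroup $K$, the set $xKN_i$ occupies the fraction $1/\ell_i(K)$ of each $N_{i-1}$-coset that it meets. Induction on $i$ therefore gives
$$\mu_i(xKN_i)\le\phi(\ell_1(K))\cdots\phi(\ell_i(K)).\tag{4.4}$$

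For $s\in I_j$ put $X_s=a_sG_sN_{j-1}$. If $X_s\cap X_{s'}$ is nonempty, it is a coset of $K=G_sN_{j-1}\cap G_{s'}N_{j-1}$. For $i<j$, the number $\ell_i(K)$ is a multiple of $L_i=[\ell_i(G_s),\ell_i(G_{s'})]$. The product $L=L_1\cdots L_{j-1}$ is a multiple of $[h_s,h_{s'}]$.

Suppose that $a$ of the $L_i$ are prime and $b$ are composite. By Lemma 3.2, a prime $L_i$ equals $p_i$, and $\mathcal C_i$ is then tame. So the prime $L_i$ are distinct, whence $\omega(L)\ge a$ and $\Omega(L)\ge a+2b$. By (4.4) and (4.1),
$$\mu_{j-1}(X_s\cap X_{s'})\le\frac{u^{2a+2b}}L\le\psi(L)\le\psi([h_s,h_{s'}]).$$

We have $\alpha_j\le\sum_{s\in I_j}\mathbf 1_{X_s}/l_s$. Also $[m_s,m_{s'}]$ is a multiple of $[h_s,h_{s'}]$, and the quotient is at most $l_sl_{s'}/(t_st_{s'})$. Using (4.1) again,
$$\mathbb E_{\mu_{j-1}}\alpha_j^2\le\sum_{s,s'\in I_j}\frac{\psi([h_s,h_{s'}])}{l_sl_{s'}}\le\sum_{s,s'\in I_j}\frac{\psi([m_s,m_{s'}])}{t_st_{s'}} .$$
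As the $B_j$ cover $G$, summing (4.3) gives $1\le\frac43W$. ∎

## 5. Proofs of Theorems 2.1 and 2.2

Until the proof of Theorem 2.2, assume that the $n_s$ are distinct and prime to 6. The pairs $(t_s,m_s)$ are then distinct. We shall show that $W<3/4$.

For a prime $q\ge5$ put $x_q=u/q$ and $c_q=1/(1-x_q)$, and define
$$\rho_q(a)=\sum_{b\ge0}\psi(q^{\max\{a,b\}}).$$
Summing geometric series gives $\rho_q(0)=1+ux_qc_q$ and, for $a\ge1$,
$$\rho_q(a)=ux_q^a(a+c_q),\qquad\sum_{b\ge a}\rho_q(b)=ux_q^ac_q(a+2c_q-1).\tag{5.1}$$
Set
$$f(q)=\sum_{a\ge0}\rho_q(a)=1+\frac{4(3q-u)}{3(q-u)^2},\qquad\Phi(z)=\prod_{5\le q\le z}f(q).$$
Let $\mathcal N_p$ be the set of positive integers with all prime divisors in $[5,p]$, and let $v_q$ be the $q$-adic valuation. For $m\in\mathcal N_p$ put
$$R_p(m)=\sum_{m'\in\mathcal N_p}\psi([m,m'])=\prod_{5\le q\le p}\rho_q(v_q(m)).$$
Thus $\sum_{m\in\mathcal N_p}R_p(m)=\Phi(p)$.

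For $s\in I_j$ with $p_j\ge7$, let
$$w_s=\sum_{s'\in I_j,\ t_{s'}\in T_j}\frac{\psi([m_s,m_{s'}])}{t_st_{s'}} .$$
Then $W=\sum_sw_s+W'$, where $W'$ collects the remaining terms. In those terms $t_{s'}\in U_{p_j}$.

Put $\kappa(n)=8/3$ if $n$ is cubefree, $\kappa(n)=9/4$ if the largest exponent in its prime factorization is 3, and $\kappa(n)=4/3$ otherwise. The next lemma bounds $w_s$ in terms of $n_s$ alone, whichever class $\mathcal C_j$ is involved.

**Lemma 5.1.** *Let $P$ be the largest prime divisor of $n_s$. If $P\ge7$, then*
$$w_s\le\frac{R_P(n_s)}{(P-1)\,\kappa(n_s)}.\tag{5.2}$$
*The $w_s$ with $P=5$ have sum less than $0.019$.*

*Proof.* Let $s\in I_j$ and $p=p_j$.

If $t_s$ is prime, then $\mathcal C_j$ is tame and $t_s=p=P$. By (3.2) and (4.2),
$$w_s\le\frac{R_p(m_s)}{p(p-1)\rho_p(0)}=\frac{R_p(n_s)}{(p-1)\,p\rho_p(1)}.$$
Since $p\rho_p(1)=u^2(1+c_p)>8/3$, this gives (5.2).

Now let $t_s$ be composite. By (3.2), $w_s\le R_p(m_s)/((p-1)t_s)$. For primes $q\ge7$ we have $\rho_q(0)<(q-1)/(q-3)$. Hence $R_p(m_s)/(p-1)$ decreases as $p$ runs through the primes at least $P$, and we may replace $p$ by $\max\{P,7\}$.

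Since $\rho_q(0)<1.35$ and $1<c_q<1.301$, (5.1) gives
$$\frac{q\rho_q(a)}{\rho_q(a-1)}>\begin{cases}\sqrt{8/3}&\text{if }a=1,2,\\ 3/2&\text{if }a=3,\\ u&\text{if }a\ge4.\end{cases}$$
Remove the prime factors of $t_s$ from $n_s$ one at a time. There are at least two of them, so $R_P(m_s)/t_s\le R_P(n_s)/\kappa(n_s)$. This proves (5.2).

If $n_s=5^a$, then $25\mid t_s$, and the same argument gives $w_s\le\rho_7(0)\rho_5(a-2)/150$. The sum of these bounds is $\rho_7(0)f(5)/150<0.019$. ∎

**Lemma 5.2.** *We have $\sum_sw_s<0.707$.*

*Proof.* Fix a prime $P\ge7$. The integers $n\in\mathcal N_P$ divisible by $P$ have total weight
$$\sum R_P(n)=\Phi(P-1)\,\frac{8P}{3(P-u)^2}.$$
Normalize these weights to a probability distribution. The exponents $v_q(n)$ are then independent, and (5.1) gives the following upper bounds.

| | $q=5$ | $q=7<P$ | all $11\le q<P$ together | $q=P=7$ | $q=P\ge11$ |
|---|---|---|---|---|---|
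| $\Pr(v_q\ge3)$ | .0379 | .0154 | .0130 | .0500 | .0210 |
| $\Pr(v_q\ge4)$ | .0107 | .0032 | .0014 | .0102 | .0028 |

For the middle column we used $\Pr(v_q\ge3)\le4ux_q^3$ and $\Pr(v_q\ge4)\le5ux_q^4$. Thus some exponent is at least 3 with probability below $0.09$, and some exponent is at least 4 with probability below $0.021$. It follows that
$$\mathbb E\,\frac8{3\kappa(n)}\le1+\frac5{27}(0.09)+\frac{22}{27}(0.021)<1.034 .$$
Each index occurs at most once, so Lemma 5.1 yields
$$\sum_sw_s\le0.019+1.034\sum_{P\ge7}E(P),\qquad E(P)=\frac{P\,\Phi(P-1)}{(P-1)(P-u)^2}.\tag{5.3}$$

The values of $10^4E(P)$ for $P<100$, rounded up, are as follows.

| $P$ | 7 | 11 | 13 | 17 | 19 | 23 | 29 | 31 | 37 | 41 | 43 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $10^4E(P)$ | 768 | 453 | 443 | 331 | 328 | 267 | 194 | 193 | 152 | 136 | 136 |

| $P$ | 47 | 53 | 59 | 61 | 67 | 71 | 73 | 79 | 83 | 89 | 97 |
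|---|---|---|---|---|---|---|---|---|---|---|---|
| $10^4E(P)$ | 124 | 106 | 91 | 91 | 81 | 76 | 76 | 68 | 65 | 59 | 52 |

They sum to $4290$. The same products give
$$\Phi(100)<48.8,\qquad\Phi(p)<0.68(p-1)\quad(7\le p<100).\tag{5.4}$$

For larger primes put $\Pi(z)=\prod_{q\le z}q/(q-1)$, the product over all primes up to $z$. Then $\Pi(100)^4>4771$. Since $f(q)\le(q/(q-1))^4$ for $q>100$,
$$\Phi(z)\le0.01023\,\Pi(z)^4\qquad(z\ge100).\tag{5.5}$$
Rosser and Schoenfeld [RS, (3.30)] proved that
$$\Pi(z)<e^\gamma\Big(\log z+\frac1{\log z}\Big)\qquad(z>1),$$
where $\gamma$ is Euler's constant. Hence, for $z\ge100$,
$$\Pi(z)^4\le10.063\,(\log^4z+4\log^2z+6.2),\qquad\Phi(z)\le0.126\log^4z.\tag{5.6}$$
The first bound gives $\int_{100}^\infty\Pi(z)^4z^{-2}\,dz<137.4$.

For $P>100$ we have $P^2/(P-u)^2<1.024$ and $\Pi(P)^4-\Pi(P-1)^4\ge4\Pi(P-1)^4/(P-1)$. Therefore
$$\begin{aligned}\sum_{P>100}E(P)&\le0.01023\cdot0.256\sum_{P>100}\frac{\Pi(P)^4-\Pi(P-1)^4}P\\&=0.01023\cdot0.256\int_{100}^\infty\frac{\Pi(z)^4-\Pi(100)^4}{z^2}\,dz\\&<0.01023\cdot0.256\cdot89.7<0.236 .\end{aligned}$$
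So the right side of (5.3) is at most $0.019+1.034(0.429+0.236)<0.707$. ∎

**Lemma 5.3.** *We have $W'<0.034$.*

*Proof.* Put $\sigma_p=\sum_{t\in U_p}1/t$. For fixed $s'\in I_j$ with $p_j=p$, the terms with $s\in I_j$ sum to at most
$$\Big(\frac1{p-1}+\sigma_p\Big)\frac{R_p(m_{s'})}{t_{s'}}.$$
The pairs $(t_{s'},m_{s'})$ are distinct, even for different $j$. Hence
$$W'\le\sum_{p\ge7}\sigma_p\Big(\frac1{p-1}+\sigma_p\Big)\Phi(p).\tag{5.7}$$

Fix $q$ and $a\ge3$. The primes $p>q$ with $o_p(q)=a$ divide $(q^a-1)/(q-1)$, which is less than $(q+1)^{a-1}$. So there are at most $a-2$ of them, and
$$\sum_p\sigma_p\le\sum_{q\ge5}\sum_{a\ge3}\frac{a-2}{q^a}=\sum_{q\ge5}\frac1{q(q-1)^2}<0.019.\tag{5.8}$$

By (5.4) and (5.6), $\Phi(p)/(p-1)<0.68$ for all $p\ge7$. We claim that $\sigma_p\Phi(p)<1.1$. For $p<100$ this follows from (5.4) and (5.8). For $p>100$, note that $q^{o_p(q)}$ exceeds both $(q-1)p$ and $(q-1)^3$. Thus
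$$\sigma_p\le p^{-2/3}\sum_{q\ge5}(q-1)^{-5/3}\le\frac{p^{-2/3}}2\int_3^\infty z^{-5/3}\,dz<0.361\,p^{-2/3}.$$
By (5.6), $\Phi(p)p^{-2/3}\le0.126\,(6/e)^4<3$, which proves the claim. Now (5.7) gives $W'\le1.78\cdot0.019<0.034$. ∎

*Proof of Theorem 2.1.* Suppose that all the indices are prime to 6. Lemmas 5.2 and 5.3 give $W<0.741$, while Theorem 4.1 gives $W\ge0.75$. This is a contradiction. ∎

*Proof of Theorem 2.2.* Let $y$ be the least prime dividing an index. We may assume that $y>100$. Theorem 4.1 applies, since no index is divisible by 5.

Repeat the estimates of this section, allowing only primes $q\ge y$ in $U_p$, $\mathcal N_p$, $R_p$ and $\Phi$. By Mertens' theorem we now have $\Phi(z)\ll(\log z/\log y)^4$ for $z\ge y$. Each pair $(t,m)$ occurs at most $M$ times as $(t_s,m_s)$, so the bounds for the double sums acquire a factor $M^2$. Use $\kappa\ge4/3$ in (5.2), and restrict (5.8) to $q\ge y$. We obtain
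$$\frac34\le W\ll M^2\bigg(\sum_{P\ge y}\frac{\Phi(P)}{P^2}+\sum_{q\ge y}\frac1{q^3}\bigg)\ll\frac{M^2}y,$$
with absolute implied constants. Hence $y\le CM^2$. ∎
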